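\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}{\overline}

\begin{document}

\title[Blow-up thresholds for the double dispersion equation]{Sharp blow-up thresholds for traveling waves of the double dispersion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study instability by blow-up of the traveling waves of $u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}=-(|u|^{p-1}u)_{xx}$. We enlarge the range of velocities found by Erbay, Erbay and Erkip for all values of the parameters, and we remove their hypothesis $a>b$. For every $p>1$ and $b/a$ near $1$ we reach the exact threshold, which is the first zero of the second derivative of the action, endpoint included. For $b/a\le 1-C/p$ we obtain blow-up for all velocities with $c^2\le 1-C/p^2$, where $C$ is an absolute constant. Finally, for every $p>5$ we exhibit orbitally unstable waves near which no solution blows up.
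\end{abstract}

\maketitle

\section{Introduction}

This paper asks which traveling waves $u=\phi_c(x-ct)$ of the double dispersion equation
\begin{equation}
u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}=-(|u|^{p-1}u)_{xx} \label{dde}
\end{equation}
are \emph{strongly unstable}, that is, are limits in the energy space of data whose solutions blow up in finite time. Here $p>1$, $a>0$ and $b\ge0$. The velocity always satisfies $c^2<1$ and $bc^2<a$.

For $a>b>0$, Erbay, Erbay and Erkip \cite{EEE} proved strong instability when
\begin{equation}
c^2<c_0^2=\frac{p-1}{p+1}\left[1+\left(1-\frac{b(p+3)(p-1)}{a(p+1)^2}\right)^{1/2}\right]^{-1}. \label{c0}
\end{equation}
Orbital stability holds where the action
\begin{equation}
d(c)=d(0)(1-c^2)^{\beta/2}(1-\mu c^2)^{1/2},\qquad \beta=\frac{p+3}{p-1},\quad \mu=\frac ba, \label{d}
\end{equation}
is strictly convex \cite{EEE-JMAA,EEE}. There is a gap between the two ranges, and \cite{EEE} asks whether (\ref{dde}) has a sharp threshold.

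Two limiting cases have been studied separately. For $a=b$ the sharp threshold is $c^2=(p-1)/(p+3)$ \cite{EEE-JMAA}. For the Boussinesq equation $b=0$, the waves are orbitally stable if $c^2>(p-1)/4$ \cite{BS} and orbitally unstable otherwise \cite{Liu,LOWX}, while Liu, Ohta and Todorova \cite{LOT} proved strong instability for $c^2<(p-1)/(2p+2)$. For $b=0$ and large $p$, the dynamics near the standing wave $c=0$ were recently classified in \cite{LWZ,LW}.

To describe our results we introduce the increasing function of $|c|$
\begin{equation}
\Theta(c)=\frac{2}{p+1}\left(\frac{\beta c^2}{1-c^2}+\frac{bc^2}{a-bc^2}\right), \label{Theta}
\end{equation}
and define $c_*>0$ by $\Theta(c_*)=1$. For $b<a$ one has $c_0^2\le\frac{p-1}{p+3}<c_*^2$. The usual concavity functional turns out to give blow-up for $|c|\le c_*$. Our main concern is what happens beyond $c_*$, and we prove the following.
\begin{itemize}
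\item For all $a,b,p$ there is $\varepsilon>0$ such that $\phi_c$ is strongly unstable if $\Theta(c)\le1+\varepsilon$ and $d''\le0$ on $[0,|c|]$ (Theorem \ref{main}). For $a\ne b$ this range extends strictly past $c_*$. It includes the case $a<b$, left open in \cite{EEE}.
\item For every $p>1$ and $b/a$ near $1$, strong instability holds up to and including the first positive zero $c_1$ of $d''$, and fails just beyond it. If also $p\le5$ and $b<a$, then $\phi_c$ is strongly unstable \emph{if and only if} $d''(c)\le0$ (Theorem \ref{sharp}).
\item There is an absolute constant $C_0$ such that $\phi_c$ is strongly unstable whenever
\begin{equation}
0\le \frac ba\le1-\frac{C_0}{p},\qquad c^2\le1-\frac{C_0}{p^2} \label{large}
\end{equation}
(Theorem \ref{largep}). In comparison, $1-c_*^2\ge2/(p+3)$, and for fixed $b/a<1$ the bound (\ref{c0}) stays away from $1$ as $p\to\infty$.
\item For every $p>5$ and $b/a$ slightly below $1$ there are orbitally unstable waves near which all solutions are global and bounded (Theorem \ref{sharp}). So the equivalence above is false for $p>5$.
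\end{itemize}
One would like to have strong instability whenever $d''\le0$ on $[0,|c|]$, for all $p$ and $b/a$. We do not prove this, and we do not compute $\varepsilon$ or $C_0$.

The proofs rest on identities for the time averages of a hypothetical global solution. The averages exist by Levine's concavity method \cite{Levine}, used as a source of a priori bounds as in \cite{Caz,OT}. Beyond $c_*$ we show that a global solution cannot move far from the wave between two returns. This step is modeled on the one-pass theorem of Nakanishi and Schlag \cite{NS}. It uses a primitive with frozen low frequencies, as \cite{LWZ,LW} do for $b=c=0$. Near the wave we then use an averaged form of the linear functionals of \cite{BSS,Liu}.

Section 2 introduces the invariant set and the time averages. Section 3 proves the two blow-up theorems. Section 4 finds velocities without blow-up and deduces the sharp threshold.

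We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $f(u)=|u|^{p-1}u$. For $r\ge0$ we put $(u,v)_r=\langle u,v\rangle+r\langle u_x,v_x\rangle$ and $\|u\|_r^2=(u,u)_r$; the $H^1$ norm is the case $r=1$. A translate is denoted by $\psi_X=\psi(\cdot-X)$, and $\Pi_h$ is the Fourier projection onto $|\xi|\le h$. By reflection we assume $c\ge0$ in all proofs.

\section{Invariant Sets and Time Averages}

\subsection{Preliminaries: Local Existence and the Invariant Set}

Equation (\ref{dde}) is understood as the system
\begin{equation}
u_t=w_x,\qquad (1-b\partial_x^2)w_t=(u-au_{xx}-f(u))_x \label{sys}
\end{equation}
for $U=(u,w)$. The energy space is $H^1\times H^1$ if $b>0$ and $H^1\times L^2$ if $b=0$. We use the local theory of \cite{EEE-NA} for $b>0$ and of \cite{Liu,CGS} for $b=0$.

\begin{theorem}
System (\ref{sys}) is locally well-posed in the energy space. If the maximal time of existence is finite, the norm of the solution blows up. The quantities
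\[
E(U)=\tfrac12\|w\|_b^2+\tfrac12\|u\|_a^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad M(U)=(u,w)_b
\]
are conserved.
\end{theorem}

Put $A=1-c^2$ and $B=a-bc^2$. The traveling wave is $\Phi_c=(\phi_c,-c\phi_c)$, where
\[
\phi_c(x)=A^{\frac1{p-1}}Q\big(\sqrt{A/B}\,x\big),\qquad Q(x)=\left(\tfrac{p+1}2\right)^{\frac1{p-1}}\operatorname{sech}^{\frac2{p-1}}\left(\tfrac{p-1}2x\right),
\]
and $Q''=Q-Q^p$. Let $I_c(u)=A\|u\|_{L^2}^2+B\|u_x\|_{L^2}^2$ and
\[
V_c(u)=\tfrac12I_c(u)-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad K_c(u)=I_c(u)-\|u\|_{L^{p+1}}^{p+1}.
\]
Then $E+cM=\frac12\|w+cu\|_b^2+V_c(u)$, $d(c)=V_c(\phi_c)$ and $d'(c)=M(\Phi_c)=-c\|\phi_c\|_b^2$.

By \cite[Lemma 2.3]{EEE}, which after scaling needs only $A,B>0$, the number $d(c)$ is the minimum of $V_c$ on $\{u\ne0:K_c(u)=0\}$. Equivalently, $\phi_c$ minimizes $I_c(u)/\|u\|_{L^{p+1}}^2$. Hence, when $V_c(u)<d(c)$, we have $K_c(u)\ge0$ if and only if $I_c(u)<I_c(\phi_c)$. The two sets
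\begin{equation}
\{E+cM<d(c),\ K_c\ge0\},\qquad \{E+cM<d(c),\ K_c<0\} \label{wells}
\end{equation}
are therefore open and invariant, and the first is bounded. We work in an invariant subset of the second:
\[
\Sigma_c=\{U:\ M(U)=M(\Phi_c),\ E(U)<E(\Phi_c),\ K_c(u)<0\}.
\]

\begin{lemma}\label{data}
If $c=0$, or if $c>0$ and $d''\le0$ on a left neighborhood of $c$, then $\Phi_c$ lies in the closure of $\Sigma_c$.
\end{lemma}
\begin{proof}
For $c=0$ take $\lambda\Phi_0$ with $\lambda\downarrow1$. For $c>0$ let $s\uparrow c$ and $\lambda^2=d'(c)/d'(s)$. Since $d''$ is analytic and not identically zero, $\lambda>1$. Then $M(\lambda\Phi_s)=d'(c)$ and $K_c(\lambda\phi_s)\le K_s(\lambda\phi_s)<0$. By concavity,
\[
E(\lambda\Phi_s)=V_s(\lambda\phi_s)-sd'(c)<d(s)-sd'(c)\le d(c)-cd'(c)=E(\Phi_c).\qedhere
\]
\end{proof}

\subsection{Estimates on the Invariant Set}

We pass to the variables $\sqrt{A/B}\,(x-ct)$ and $At/\sqrt B$, again called $x$ and $t$. The new unknowns are $A^{-1/(p-1)}u$, again called $u$, and $\eta=A^{-1/(p-1)-1/2}(w+cu)$. With
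\[
k=\frac c{\sqrt A},\qquad r=\frac{bA}B,\qquad V(u)=\tfrac12\|u\|_{H^1}^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},
\]
the wave becomes $(Q,0)$ and (\ref{sys}) becomes
\begin{equation}
u_t=\eta_x,\qquad (1-r\partial_x^2)(\eta_t-2k\eta_x)=V'(u)_x. \label{res}
\end{equation}
Write $N=\|u\|_r^2$ and $P=\|u\|_{L^{p+1}}^{p+1}$, and let $N_*,P_*$ be their values at $Q$. The Pohozaev identities read
\[
\|Q\|_{L^2}^2=\beta\|Q'\|_{L^2}^2,\qquad P_*=\|Q\|_{H^1}^2.
\]
We have $\Theta=\frac2{p+1}k^2(\beta+r)$. Differentiating (\ref{d}) gives $d''(c)=-A^{-1}(\beta+r)d(c)\,\Gamma$, where
\begin{equation}
\Gamma=1-k^2\,\frac{\beta^2-2\beta+2\beta r-r^2}{\beta+r}=1-\Theta+\frac{2\beta k^2(1-r)^2}{(\beta+1)(\beta+r)}. \label{Gamma}
\end{equation}
In particular $d''\le0$ on $[0,c_*]$, with strict inequality if $a\ne b$.

In the new variables, $\Sigma_c$ is given by
\begin{equation}
\begin{gathered}
(u,\eta)_r=k(N-N_*),\qquad y:=\|u\|_{H^1}^2-P_*>0,\\
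\delta:=V(Q)-V(u)-\tfrac12\|\eta\|_r^2>0,
\end{gathered}\label{Sigma}
\end{equation}
and $\delta$ is conserved. Let $\theta=2/(p+1)$ and $\omega=(p-1)/(4P_*)$. We measure the size of an element of $\Sigma_c$ by
\begin{equation}
\Delta=\theta(P-P_*)=y+\|\eta\|_r^2+2\delta. \label{Delta}
\end{equation}
We also use the Sobolev deficit $\cD(u)=\|u\|_{H^1}^2-P_*^{1-\theta}\|u\|_{L^{p+1}}^2$, which is nonnegative on $H^1$, and the functional
\begin{equation}
\begin{split}
\cH&=\|\eta\|_r^2-2k(u,\eta)_r-\langle V'(u),u\rangle\\
&=\tfrac{p-1}2\Delta+2\|\eta\|_r^2+2\delta-2k(u,\eta)_r.
\end{split}\label{H}
\end{equation}
Finally we split $\eta=\sigma u+z$, with $\sigma\in\mathbb R$ and $(u,z)_r=0$.

\begin{lemma}\label{point}
On $\Sigma_c$ we have, for every $\psi\in H^1$,
\begin{gather}
\|\eta\|_r^2+2\delta+\cD=\Psi(\Delta)\le\min(\Delta,\omega\Delta^2), \label{Psi}\\
\cH\ge\tfrac{p-1}2\Delta-2k\sqrt{N_*}\,\|\sigma u\|_r+2\delta, \label{Hlow}\\
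|\langle V'(u),\psi\rangle|\le\left(\tfrac{p+1}2\|\psi\|_{L^{p+1}}+\sqrt\omega\,\|\psi\|_{H^1}\right)\Delta, \label{grad}
\end{gather}
where $\Psi(\Delta)=\Delta-P_*[(1+\Delta/(\theta P_*))^\theta-1]$. If $\Theta\le1$, then $\cH\ge2\delta$.
\end{lemma}
\begin{proof}
The equality in (\ref{Psi}) follows from (\ref{Delta}). The inequality holds because $\Psi(0)=\Psi'(0)=0$ and
\begin{equation}
\Psi''(\Delta)=2\omega\big(1+\Delta/(\theta P_*)\big)^{\theta-2}. \label{Psi2}
\end{equation}
By (\ref{Sigma}), $\sigma N=k(N-N_*)$. In particular $N>N_*$ when $\sigma>0$, so
\[
k(u,\eta)_r=k\sigma N_*+\sigma^2N\le k\sqrt{N_*}\,\|\sigma u\|_r+\|\eta\|_r^2.
\]
This gives (\ref{Hlow}). The last assertion follows from (\ref{Psi}), (\ref{Hlow}) and
\begin{equation}
2k\sqrt{N_*\omega}=\tfrac{p-1}2\sqrt\Theta. \label{kN}
\end{equation}

For (\ref{grad}), let $\lambda=(P_*/P)^{1-\theta}$. Convexity of $\|\cdot\|_{L^{p+1}}^2$ gives, for all real $s$,
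\[
0\le\cD(u+s\psi)\le\cD(u)+2s\big[(u,\psi)_1-\lambda\langle f(u),\psi\rangle\big]+s^2\|\psi\|_{H^1}^2.
\]
So the bracket is at most $\sqrt{\cD}\,\|\psi\|_{H^1}\le\sqrt\omega\,\Delta\|\psi\|_{H^1}$ in absolute value. It differs from $\langle V'(u),\psi\rangle$ by $(1-\lambda)\langle f(u),\psi\rangle$. Since $P>P_*\ge2Q(0)^2>1$, this difference is bounded by $(1-\lambda)P\|\psi\|_{L^{p+1}}\le(P-P_*)\|\psi\|_{L^{p+1}}$.
\end{proof}

Let $\rho$ and $\rho_-$ denote the distances from $u$ to $\{\pm Q_X:X\in\mathbb R\}$ in $H^1$ and in $H^{-1}$, respectively.

\begin{lemma}\label{dist}
Let $(u,\eta)\in\Sigma_c$.

(i) If $\Delta$ is small, then $u=\lambda Q_Y+\varphi$ with $\|\varphi\|_{H^1}^2\le C\cD$ and $||\lambda|-1|\le C\Delta$. Hence $\rho\le C\Delta$. The constants depend only on $p$.

(ii) For $p\ge3$ we have $\rho^2\le C(\Delta+1/p)$ with an absolute constant $C$. Moreover $Q\to e^{-|x|}$ in $H^1$ as $p\to\infty$.
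\end{lemma}
\begin{proof}
(i) We follow Bianchi and Egnell \cite{BE}. As $\Delta\to0$ we have $\cD\to0$ and $y\to0$. Optimizing sequences for the embedding $H^1\subset L^{p+1}$ are compact up to translation \cite{Lions}, and the optimizers are the multiples of the translates of $Q$. Hence $\rho\to0$.

Let $\lambda Q_Y$ be a nearest optimizer in $H^1$, so that $\varphi$ is $H^1$-orthogonal to $Q_Y$ and $Q_Y'$. The problem $-g''+g=\nu Q^{p-1}g$ has discrete simple spectrum. It has the eigenfunctions $Q$ and $Q'$, with $\nu=1$ and $\nu=p$. These have no zero and one zero, so they are the first two, and the third eigenvalue exceeds $p$. Therefore
\[
\cD=\|\varphi\|_{H^1}^2-p\int Q_Y^{p-1}\varphi^2\,dx+o(\|\varphi\|_{H^1}^2)\ge C^{-1}\|\varphi\|_{H^1}^2.
\]
The bound on $\lambda$ follows from $\lambda^2P_*+\|\varphi\|_{H^1}^2=P_*+y$.

(ii) The function $G(s)=s^2/2-|s|^{p+1}/(p+1)$ is nonnegative for $|s|\le Q(0)$. Thus, if $\|g\|_{L^\infty}=Q(0)$,
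\[
V(g)\ge\int\sqrt{2G(g)}\,|g_x|\,dx\ge2\int_0^{Q(0)}\sqrt{2G(s)}\,ds=V(Q).
\]
On $\Sigma_c$ we have $V(\lambda u)\le V(u)<V(Q)$ for all $\lambda\ge1$, so $\|u\|_{L^\infty}>Q(0)$.

Let $W=Q(0)e^{-|x|}$, so that $(g,W)_1=2Q(0)g(0)$. At a maximum point $Y$ of $|u|$, with the appropriate sign, we get $\|u\mp W_Y\|_{H^1}^2\le y+P_*-2Q(0)^2$. Finally,
\[
\|Q-W\|_{H^1}^2=P_*-2Q(0)^2=\int Q^2\big(1-\tanh\tfrac{(p-1)|x|}2\big)^2dx\le\frac Cp,
\]
and $Q(0)\to1$.
\end{proof}

\subsection{Time Averages of Global Solutions}

In this subsection $(u,\eta)$ is a solution in $\Sigma_c$ that exists for all $t\ge0$.

\begin{lemma}\label{linear}
There is a constant $C$, depending on the solution, such that $\int_0^T\Delta\,dt\le C(1+T)$ for all $T\geq 0$.
\end{lemma}
\begin{proof}
In this proof we use the original variables. Let $\mathcal N=\|w\|_b^2+\|u\|_a^2$,
\[
v(t)=\partial_x^{-1}(1-\Pi_h)u(0)+\int_0^tw\,dt',\qquad H=\tfrac12\|v\|_b^2.
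\]
Then $v_x=u-\Pi_hu(0)$. Conservation of energy gives
\[
H''=2\|w\|_b^2+\tfrac{p-1}2\mathcal N-(p+1)E+\langle u-au_{xx}-f(u),\Pi_hu(0)\rangle.
\]
The last term is bounded by $C\|\Pi_hu(0)\|_{H^1}(1+\mathcal N)$. For small $h$ and $\nu=(p-1)/8$ we therefore have
\begin{equation}
H''\ge2\|w\|_b^2+2\nu\mathcal N-C_1. \label{Lev}
\end{equation}
The function $q=(1+2H)^{1/2}$ satisfies $|q'|\le\|w\|_b$, so $qq''\ge(1+2\nu)q'^2-C_1$. If $q'>\sqrt{C_1/\nu}$ at some time, this persists, and $qq''\ge(1+\nu)q'^2$ from then on. Then $q^{-\nu}$ is positive, concave and strictly decreasing on a half-line, which is impossible. So $q'\le C$ and $H'=qq'\le C(1+t)$. Now integrate (\ref{Lev}).
\end{proof}

By Lemma \ref{linear} there are times $T_j\to\infty$ at which $\Delta$ is bounded. Fix a free ultrafilter on the indices. For a function $F$ on $[t_0,\infty)$ with $|F|\le C(1+\Delta)$, let $\av F$ be the limit of $T_j^{-1}\int_{t_0}^{T_j}F\,dt$ along it. This average is linear, monotone and independent of $t_0$. Note that $\av\Delta\ge2\delta>0$.

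\begin{lemma}\label{mean}
We have $\av\cH=0$. Consequently $\Theta>1$ and
\begin{equation}
2k\,\av{(u,\eta)_r}\ge\tfrac{p-1}2\av\Delta. \label{drift}
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma=\frac p{p+1}-\frac12>0$. Choose $h=h_j$ with $hT_j\to\infty$ and $h^{1+\gamma}T_j\to0$, and put $m^2=\|\Pi_hu\|_{H^1}^2+\|\Pi_h\eta\|_r^2$. By (\ref{res}), $(m^2)'=-2\langle\Pi_hf(u)_x,\Pi_h\eta\rangle$. Bernstein's inequality gives
\[
\|\Pi_hf(u)_x\|_{L^2}\le Ch^{1+\gamma}\|f(u)\|_{L^{(p+1)/p}}\le Ch^{1+\gamma}(1+\Delta).
\]
So $\sup_{[0,T_j]}m\to0$ by Lemma \ref{linear}. The function $J=(\partial_x^{-1}(1-\Pi_h)u,\eta)_r$ is $O(1/h)=o(T_j)$ at $t=0$ and $t=T_j$, and
\[
J'=\cH-\|\Pi_h\eta\|_r^2+2k(\eta,\Pi_hu)_r+\langle V'(u),\Pi_hu\rangle=\cH+O\big(m(1+\Delta)\big).
\]
Hence $\av\cH=0$. The consequences follow from Lemma \ref{point} and (\ref{H}).
\end{proof}

\begin{lemma}\label{mod}
There are $\alpha,C>0$, depending only on $p$ and absolute for $p\ge3$, with the following property. Suppose $\rho_-(t)\le\alpha$ for $t\ge t_0$. Then, after replacing $(u,\eta)$ by $(-u,-\eta)$ if necessary, there is $X\in C^1[t_0,\infty)$ such that $g=u-Q_X$ satisfies, for all $\psi\in H^1$,
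\begin{equation}
\left|\av{\langle V'(u),\psi_X\rangle}+\frac{2k(Q,\psi)_r}{N_*}\,\av{(u,\eta)_r}\right|\le C\|\psi\|_r\,\av{\|\eta\|_r\big(\|\eta\|_r+k\|g\|_r\big)}. \label{key}
\end{equation}
Moreover $\|g\|_{H^1}\le C_p\rho$, with $C_p$ depending on $p$. If $p\ge3$ and $r\le1$, then $\|g\|_r\le C(\rho+r)$.
\end{lemma}
\begin{proof}
By Lemma \ref{dist}(ii), the profiles $Q$ with $p\ge3$ together with $e^{-|x|}$ form a compact subset of $H^1$. This gives the uniformity of the constants below. The orbits of $Q$ and $-Q$ are a positive distance apart in $H^{-1}$, so we may assume that $u$ stays near the first.

Let $\zeta=e^{-x^2}$. The function $X\mapsto\langle Q_Y,\zeta_X'\rangle$ vanishes at $X=Y$, with derivative $\langle Q',\zeta'\rangle>0$. Suppose $\|u-Q_Y\|_{H^{-1}}\le2\alpha$ with $\alpha$ small. Then $\langle u,\zeta_X'\rangle$ has exactly one zero $X$ in a fixed neighborhood of $Y$. This zero is nondegenerate, and $|X-Y|\le C\|u-Q_Y\|_{H^{-1}}$. Any two admissible $Y$ are close, so $X$ does not depend on the choice. By the implicit function theorem $X\in C^1$, and
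\[
|X'|\le C|\langle\eta,\zeta_X''\rangle|\le C\|\eta\|_r.
\]

If $\rho\ge\alpha$, then $\|g\|_{H^1}\le\rho+2\|Q\|_{H^1}\le C\rho$. Otherwise choose $Y$ with $\|u-Q_Y\|_{H^1}\le2\rho$. Then $|X-Y|\le C\rho$, and so $\|g\|_{H^1}\le C_p\rho$. For $p\ge3$ we also have
\[
\|Q_X'-Q_Y'\|_{L^2}^2\le2\|Q'\|_{L^\infty}\|Q''\|_{L^1}|X-Y|\le C\rho,
\]
because $\|Q''\|_{L^1}=4\|Q'\|_{L^\infty}\le4Q(0)$. For $r\le1$ this gives $\|g\|_r\le C(\rho+\sqrt{r\rho})\le C(\rho+r)$.

We next claim that for all $\psi\in H^1$
\begin{equation}
\av{(\eta+X'u,\psi_X)_r}=0,\qquad \av{\langle V'(u),\psi_X\rangle+(2k+X')(\eta,\psi_X)_r}=0. \label{two}
\end{equation}
Suppose first that $\psi=\varphi'$ with $\varphi$ a Schwartz function. Then the two expressions under the bars are the time derivatives of $-(u,\varphi_X)_r$ and $-(\eta,\varphi_X)_r$, which are bounded at the times $T_j$. Such $\psi$ are dense in $H^1$, and both expressions are $O((1+\Delta)\|\psi\|_{H^1})$. This proves the claim.

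Let $R=\av{\|\eta\|_r\|g\|_r}$. The first identity in (\ref{two}) gives
\[
\av{(\eta,\psi_X)_r}=-\av{X'}\,(Q,\psi)_r+O(\|\psi\|_rR).
\]
Taking $\psi=Q$ and using $N_*\ge1$, we get $\av{(u,\eta)_r}=-\av{X'}N_*+O(\sqrt{N_*}R)$. Eliminating $\av{X'}$ and substituting in the second identity yields (\ref{key}).
\end{proof}

\section{Instability of Traveling Waves by Blow-up}

We begin with global solutions that remain close to the wave.

\begin{lemma}\label{near}
Let $k,r\le R$ and $d''(c)\le0$. There are $\Delta_1,C>0$, depending only on $p$ and $R$, such that any global solution in $\Sigma_c$ with $\Delta(t)\le\Delta_1$ for all large $t$ satisfies
\begin{equation}
\Gamma\,\av\Delta+\av{\|\eta\|_r^2}\le C|1-r|\,\av{\Delta^2}. \label{rigid}
\end{equation}
\end{lemma}
\begin{proof}
Lemmas \ref{dist} and \ref{mod} apply, and $\|g\|_{H^1}+\|\eta\|_r\le C\Delta$. Take $\psi=xQ'$. Then
\[
-\psi''+\psi-pQ^{p-1}\psi=-2Q'',\qquad \frac{2(Q,\psi)_r}{N_*}=-\frac{\beta-r}{\beta+r}.
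\]
For bounded $s$ we have $|f(Q+s)-f(Q)-f'(Q)s|\le C(1+Q^{p-2})s^2$, and $\psi(1+Q^{p-2})$ is bounded. Hence, with $L=\|u_x\|_{L^2}^2-\|Q'\|_{L^2}^2$,
\[
\langle V'(u),\psi_X\rangle=2\langle Q_X',g_x\rangle+O(\Delta^2)=L+O(\Delta^2).
\]
Now (\ref{key}) and (\ref{Sigma}) give
\[
\av L=k^2\,\frac{\beta-r}{\beta+r}\,\av{N-N_*}+O\big(\av{\Delta^2}\big).
\]
Since $y=N-N_*+(1-r)L$ and $4/(p-1)=\beta-1$, formula (\ref{H}) can be written as
\[
\tfrac2{p-1}\cH=\big(1-(\beta-1)k^2\big)(N-N_*)+(1-r)L+\beta\|\eta\|_r^2+(\beta+1)\delta.
\]
Averaging and using (\ref{Gamma}), we find
\[
\Gamma\,\av{N-N_*}+\beta\,\av{\|\eta\|_r^2}+(\beta+1)\delta\le C|1-r|\,\av{\Delta^2}.
\]
Finally $\Gamma\ge0$, and $\av\Delta\le(\beta-1)k^2\,\av{N-N_*}$ by (\ref{drift}).
\end{proof}

To keep a global solution close to the wave we use one more identity. Given $t_1$ and $0<h\le1$, put
\begin{equation}
u_*=\Pi_hu(t_1),\qquad \chi(t)=\partial_x^{-1}\big(u(t_1)-u_*\big)+\int_{t_1}^t\eta\,dt'. \label{chi}
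\end{equation}
Then $\chi_t=\eta$ and $\chi_x=u-u_*$, so $\chi$ is continuous in $H^2$. By (\ref{res}),
\begin{equation}
\frac d{dt}(\chi,\eta)_r=\cH+2k(\eta,u_*)_r+\langle V'(u),u_*\rangle. \label{exc}
\end{equation}

We can now prove our first main result.

\begin{theorem}\label{main}
Let $p>1$ and $\mu_0>0$. There is $\varepsilon=\varepsilon(p,\mu_0)>0$ with the following property. If $0\le b/a\le\mu_0$, $\Theta(c)\le1+\varepsilon$ and $d''\le0$ on $[0,|c|]$, then every solution with data in $\Sigma_c$ blows up in finite time, and $\phi_c$ is strongly unstable.
\end{theorem}
\begin{proof}
By Lemma \ref{data} it suffices to exclude a global solution in $\Sigma_c$. Suppose one exists, and let $\varepsilon=\tau^2$ with $\tau$ small. Constants depend only on $p$ and $\mu_0$. By Lemma \ref{mean}, $1<\Theta\le1+\tau^2$. Also $r\le\mu_0a/B=\mu_0(1+k^2r)\le\mu_0(p+2)$. Thus $r\le C$ and $C^{-1}\le k\le C$.

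\emph{Step 1: the return times.} Let $\hat\Delta=\min(\Delta,1)$. By (\ref{Psi}) and (\ref{Psi2}),
\[
\|\sigma u\|_r^2\le\omega\Delta^2-\Xi,\qquad \Xi=C^{-1}\Delta^2\hat\Delta+\|z\|_r^2+\cD.
\]
Hence $\|\sigma u\|_r\le\sqrt\omega\,\Delta-\Xi/(2\sqrt\omega\,\Delta)$. From (\ref{Hlow}) and (\ref{kN}) we get $\cH\ge C^{-1}\Xi/\Delta-C\tau^2\Delta$. For small $\tau$ the last term can be absorbed, by Young's inequality when $\Delta\le1$. This leaves
\[
\Delta\hat\Delta+\frac{\|z\|_r^2+\cD}\Delta\le C(\cH+\tau^2).
\]
The closed set $\mathcal T=\{t:\cH(t)\le\tau^2\}$ is unbounded, because $\av\cH=0$. We have
\begin{align}
\Delta+|\sigma|\le C\tau,\quad \|z\|_r^2+\cD&\le C\tau^3 &&\text{on }\mathcal T, \label{on}\\
\hat\Delta^2+\tau\Delta&\le C\cH &&\text{off }\mathcal T. \label{off}
\end{align}

\emph{Step 2: the excursions are small.} Let $(t_1,t_2)$ be an interval disjoint from $\mathcal T$ with endpoints in $\mathcal T$. Use (\ref{chi}) with $h=\tau^{5/2}$. By Lemma \ref{dist}(i), $u(t_1)=\lambda Q_Y+\varphi$ with $\|\varphi\|_{H^1}\le C\tau^{3/2}$. Since the Fourier transform of $Q$ is bounded,
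\begin{align*}
\|u_*\|_{H^1}&\le C(h^{1/2}+\tau^{3/2})\le C\tau^{5/4},\\
\|\chi(t_1)\|_{H^1}&\le C(h^{-1/2}+h^{-1}\tau^{3/2})\le C\tau^{-5/4}.
\end{align*}
By (\ref{Psi}), (\ref{grad}) and (\ref{off}), the right side of (\ref{exc}) is at least $\cH-C\tau^{5/4}\Delta\ge\cH/2$ on $(t_1,t_2)$.

Put $\mathcal I=\int_{t_1}^{t_2}\cH\,dt$. Then $\int_{t_1}^{t_2}\|\eta\|_r\,dt\le C\mathcal I/\tau$. Because $(\chi,\chi_x)_r=0$, we have $(\chi,\eta)_r=(\chi,z+\sigma u_*)_r$. At both endpoints, (\ref{on}) gives $\|z+\sigma u_*\|_r\le C\tau^{3/2}$. Integrating (\ref{exc}) therefore yields
\[
\mathcal I\le C\tau^{3/2}\big(\tau^{-5/4}+\mathcal I/\tau\big),\qquad\text{so}\qquad \mathcal I\le C\tau^{1/4}.
\]
Now $\Delta'=-2p\int|u|^{p-1}u_x\eta\,dx$, so $|\Delta'|\le C\Delta$ while $\Delta\le1$. Hence $|(\hat\Delta^2)'|\le C\cH$ almost everywhere on $(t_1,t_2)$, and $\hat\Delta^2\le C\tau^{1/4}$ there. We conclude that $\Delta(t)\le C\tau^{1/8}$ for all $t\ge\min\mathcal T$.

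\emph{Step 3: the contradiction.} For small $\tau$, Lemma \ref{near} applies. With $L$ as in its proof,
\[
N-N_*=y-(1-r)L\ge\Delta-\omega\Delta^2-C|1-r|\Delta.
\]
If $|1-r|$ is small, it follows that $\|\eta\|_r\ge k(N-N_*)/\sqrt N\ge C^{-1}\Delta$. So (\ref{rigid}) is impossible when $|1-r|\le r_0$, for some $r_0>0$ independent of $\tau$. If $|1-r|>r_0$, then $\Gamma\ge C^{-1}r_0^2-\tau^2$ by (\ref{Gamma}), whereas (\ref{rigid}) gives $\Gamma\le C\tau^{1/8}$. This is impossible for small $\tau$.
\end{proof}

For large $p$ the same identities reach velocities at which $\Theta$ is of order $p$.

\begin{theorem}\label{largep}
There is an absolute constant $C_0$ such that, under (\ref{large}), every solution with data in $\Sigma_c$ blows up in finite time, and $\phi_c$ is strongly unstable.
\end{theorem}
\begin{proof}
Note that (\ref{large}) forces $p\ge C_0$. In this proof $C$ is absolute and independent of $C_0$. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $C_0\to\infty$.

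Suppose $\Theta>1$. Since $r=\mu/(1+(1-\mu)k^2)\le1$, we have $k^2>(p-1)/4\ge p/8$. Then (\ref{large}) gives
\begin{equation}
k\le\frac p{\sqrt{C_0}},\qquad r\le\frac8{C_0},\qquad kr\le\frac{3\sqrt p}{C_0}. \label{par}
\end{equation}
As $\beta=1+o(1)$, the first formula in (\ref{Gamma}) shows that $\Gamma>0$. When $\Theta\le1$, the second shows that $\Gamma\ge0$. This applies to every velocity in $[0,c]$, so Lemma \ref{data} is available. It remains to exclude a global solution in $\Sigma_c$. If one exists, then $\Theta>1$ by Lemma \ref{mean}, and (\ref{par}) holds.

\emph{Step 1: the solution stays near the wave in $H^{-1}$.} By Lemma \ref{dist}(ii) there is an absolute $\Delta_0\in(0,1)$ such that, for large $C_0$, the bound $\Delta\le\Delta_0$ implies $\rho\le\alpha/2$. When $\Delta\ge\Delta_0$ we have $k\|\eta\|_r\le k\sqrt\Delta=o(1)p\Delta$, so $\cH\ge(\frac12-o(1))p\Delta$ by (\ref{Hlow}). Since $\av\cH=0$, the set $\{t:\Delta(t)\le\Delta_0\}$ is unbounded.

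Let $\Delta>\Delta_0$ on $(t_1,t_2)$, with equality at the endpoints. Bernstein's inequality gives $\|\Pi_hu(t_1)\|_{L^{p+1}}\le Ch^{1/4}$. So we can use (\ref{chi}) with an absolute $h$ for which $\|u_*\|_{L^{p+1}}\le1/5$. Then $\|u_*\|_{H^1}+\|\chi(t_1)\|_r\le C$. From (\ref{exc}), (\ref{grad}) and $\omega\le p$,
\[
\frac d{dt}(\chi,\eta)_r\ge\left(\tfrac12-\tfrac1{10}-o(1)\right)p\Delta\ge\tfrac p3\sqrt{\Delta_0}\,\|\eta\|_r.
\]
Let $\ell=\int_{t_1}^{t_2}\|\eta\|_r\,dt$. Since $\|\eta\|_r\le\sqrt{\Delta_0}$ at the endpoints, we get $p\ell/3\le C+\ell$. Therefore $\|u(t)-u(t_1)\|_{H^{-1}}\le\ell\le C/p$ on $[t_1,t_2]$. So $\rho_-\le\alpha$ for all large $t$.

\emph{Step 2: the contradiction.} We apply Lemma \ref{mod}. We have $\|g\|_r\le C(\sqrt\Delta+p^{-1/2}+r)$ and $\|\eta\|_r\le\min(\sqrt\Delta,\sqrt p\,\Delta)$. By (\ref{par}),
\[
\|\eta\|_r\big(\|\eta\|_r+k\|g\|_r\big)\le C(1+k+kr\sqrt p)\Delta=o(1)p\Delta.
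\]
Fix a smooth even $\psi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Then $\|\psi\|_{L^{p+1}}=1+o(1)$. Since $Q\ge e^{-|x|}$ and $Q'\psi'\ge0$, we have $(Q,\psi)_r\ge2(1-e^{-2})$. Also $N_*=1+o(1)$, so $(Q,\psi)_r/N_*\ge3/2$. Now (\ref{drift}), (\ref{key}) and (\ref{grad}) give
\[
\frac32\cdot\frac{p-1}2\,\av\Delta\le\frac{2k(Q,\psi)_r}{N_*}\,\av{(u,\eta)_r}\le\left(\frac12+o(1)\right)p\,\av\Delta.
\]
Since $0<\av\Delta<\infty$, this is false for large $C_0$.
\end{proof}

\section{Regions Without Blow-up and the Sharp Threshold}

We now look for velocities at which strong instability fails. Call $\phi_c$ \emph{confined} if all solutions that start in some neighborhood of $\Phi_c$ are global and uniformly bounded in the energy space.

\begin{lemma}\label{conf}
If $d(s)>d(c)+(s-c)d'(c)$ for some $s\in[0,c)$, then $\phi_c$ is confined. This is the case if $d''(c)>0$ or if $E(\Phi_c)<d(0)$.
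\end{lemma}
\begin{proof}
The hypothesis says that $E(\Phi_c)+sM(\Phi_c)<d(s)$. Also $K_s(\phi_c)=(c^2-s^2)\|\phi_c\|_b^2>0$. So $\Phi_c$ lies in the first set of (\ref{wells}) for the velocity $s$, which is open, bounded and invariant. For the two special cases, take $s$ near $c$ and $s=0$, respectively.
\end{proof}

We also need the expected criterion for orbital instability, which for $b=0$ is due to Liu \cite{Liu}.

\begin{lemma}\label{orb}
If $d''(c)<0$, then $\phi_c$ is orbitally unstable.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{data} provides global solutions in $\Sigma_c$ with $\sup_t\Delta$ arbitrarily small. Then (\ref{rigid}) gives $0<\Gamma\le C\sup_t\Delta$, a contradiction.
\end{proof}

\begin{theorem}\label{sharp}
For every $p>1$ there is $\varepsilon_p>0$ such that, if $\mu=b/a$ satisfies $|\mu-1|\le\varepsilon_p$, then $d''$ has a smallest positive zero $c_1$ and the following statements hold.

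(A) The wave $\phi_c$ is strongly unstable for $|c|\le c_1$, and confined for $|c|$ slightly larger than $c_1$.

(B) If $p\le5$ and $\mu<1$, then $d''(c)>0$ and $\phi_c$ is confined for all $c_1<|c|<1$. Thus $\phi_c$ is strongly unstable if and only if $d''(c)\le0$.

(C) If $p>5$ and $\mu<1$, then $\phi_c$ is confined whenever $|c|>c_1$ and the first inequality in
\begin{equation}
\big[2(\beta+1)^2(1-\mu)\big]^{\frac{p-1}{p-5}}\le1-c^2\le\frac{p-5}{2(p-1)}\,(1-\mu) \label{window}
\end{equation}
holds. The interval (\ref{window}) is nonempty, and in it $\phi_c$ is both confined and orbitally unstable.
\end{theorem}
\begin{proof}
(A) Fix $A_0\in(0,1-1/\beta)$ with $(\beta+1)^2A_0^{\beta-1}<1/2$. For $\mu=1$ we have $\Gamma=(1-\beta c^2)/(1-c^2)$. This has a simple zero at $c^2=1/\beta$, where $\Theta=1$. Hence, for $\mu$ near $1$, the function $\Gamma$ has exactly one zero $c_1$ in $[0,\sqrt{1-A_0}]$ and changes sign there. Moreover $\Theta(c_1)\to1$ as $\mu\to1$. Theorem \ref{main} with $\mu_0=2$ therefore applies for $c\le c_1$. Lemma \ref{conf} applies for $c_1<c\le\sqrt{1-A_0}$.

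(B) Here $\beta\ge2$ and $k^2=(\mu-r)/((1-\mu)r)$. By (\ref{Gamma}), the inequality $\Gamma\ge0$ is equivalent to
\[
\mu\le\frac r{\beta(\beta-2+3r)}\,\big[\beta^2-\beta+(2\beta+1)r-r^2\big].
\]
The right side is strictly increasing in $r\in(0,1)$, and $r$ decreases as $c$ increases. So $\Gamma<0$ for all $c>c_1$, and Lemma \ref{conf} applies.

(C) Here $2-\beta=(p-5)/(p-1)>0$. By the proof of (A) we may assume $A\le A_0$. We have
\[
E(\Phi_c)=d(c)\big(1+k^2(\beta+r)\big)\le(\beta+1)\,d(c)/A,
\]
and $1-\mu c^2\le A+1-\mu$. By (\ref{d}),
\[
\left(\frac{E(\Phi_c)}{d(0)}\right)^2\le(\beta+1)^2\big(A^{\beta-1}+(1-\mu)A^{\beta-2}\big).
\]
Under the first inequality in (\ref{window}) this is less than $1$, so $\phi_c$ is confined.

Since $(p-1)/(p-5)>1$, the interval (\ref{window}) is nonempty and contained in $\{A\le A_0\}$ when $1-\mu$ is small. In it, $r\le A/(1-\mu)\le(2-\beta)/2$. Hence $\beta^2-2\beta+2\beta r-r^2<0$ and $\Gamma>0$. Lemma \ref{orb} gives orbital instability.
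\end{proof}

In case (B) the waves with $|c|>c_1$ are orbitally stable by the convexity criterion of \cite{EEE-JMAA}. So $c_1$ is a sharp threshold between blow-up and stability, of the kind asked for in \cite{EEE}. In case (C) no such dichotomy holds for all velocities, since the waves in (\ref{window}) are neither stable nor strongly unstable.

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991) 18--24.

\bibitem{BS} J. L. Bona, R. L. Sachs, Global existence of smooth solutions and stability of solitary waves for a generalized Boussinesq equation, Comm. Math. Phys. 118 (1988) 15--29.

\bibitem{BSS} J. L. Bona, P. E. Souganidis, W. A. Strauss, Stability and instability of solitary waves of Korteweg--de Vries type, Proc. Roy. Soc. London A 411 (1987) 395--412.

\bibitem{Caz} T. Cazenave, Uniform estimates for solutions of nonlinear Klein--Gordon equations, J. Funct. Anal. 60 (1985) 36--55.

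\bibitem{CGS} J. Chen, B. Guo, J. Shao, Wellposedness and scattering for the generalized Boussinesq equation, arXiv:2108.13117.

\bibitem{EEE-NA} H. A. Erbay, S. Erbay, A. Erkip, Thresholds for global existence and blow-up in a general class of doubly dispersive nonlocal wave equations, Nonlinear Anal. 95 (2014) 313--322.

\bibitem{EEE-JMAA} H. A. Erbay, S. Erbay, A. Erkip, Existence and stability of traveling waves for a class of nonlocal nonlinear equations, J. Math. Anal. Appl. 425 (2015) 307--336.

\bibitem{EEE} H. A. Erbay, S. Erbay, A. Erkip, Instability and stability properties of traveling waves for the double dispersion equation, Nonlinear Anal. 133 (2016) 1--14; arXiv:1407.2022.

\bibitem{Levine} H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, Trans. Amer. Math. Soc. 192 (1974) 1--21.

\bibitem{LOWX} B. Li, M. Ohta, Y. Wu, J. Xue, Instability of the solitary waves for the generalized Boussinesq equations, SIAM J. Math. Anal. 52 (2020) 3192--3221.

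\bibitem{LW} X. Li, J. Wang, Global dynamics near a standing wave for the generalized Boussinesq equation, arXiv:2612.49895.

\bibitem{LWZ} X. Li, J. Wang, J. Zhang, Global dynamics of even solutions to the generalized Boussinesq equation, arXiv:2609.39356.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984) 223--283.

\bibitem{Liu} Y. Liu, Instability of solitary waves for generalized Boussinesq equations, J. Dynam. Differential Equations 5 (1993) 537--558.

\bibitem{LOT} Y. Liu, M. Ohta, G. Todorova, Strong instability of solitary waves for nonlinear Klein--Gordon equations and generalized Boussinesq equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007) 539--548.

\bibitem{NS} K. Nakanishi, W. Schlag, Global dynamics above the ground state energy for the focusing nonlinear Klein--Gordon equation, J. Differential Equations 250 (2011) 2299--2333.

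\bibitem{OT} M. Ohta, G. Todorova, Strong instability of standing waves for the nonlinear Klein--Gordon equation and the Klein--Gordon--Zakharov system, SIAM J. Math. Anal. 38 (2007) 1912--1931.

\end{thebibliography}

\end{document}
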